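\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{definition}{\sc Definition}
\newtheorem{example}{\sc Example}
\newtheorem{lemma}{\sc Lemma}
\newtheorem{proposition}{\sc Proposition}
\newtheorem{theorem}{\sc Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title[Dominant Strategies in Combinatorial Assignment]{Efficiency, Envy, and Dominant Strategies\\ in Combinatorial Assignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Market mechanisms that assign bundles of indivisible goods fairly and efficiently without money are only approximately strategyproof. We show that they can be made exactly strategyproof. For arbitrary preferences over bundles, we construct a lottery over deterministic strategyproof mechanisms whose every outcome is feasible and envy-free up to one good (EF1). At every preference profile, it implements a competitive equilibrium for slightly reduced capacities with high probability. Capacities polynomial in the number of goods suffice, and for a fixed set of goods the failure probability is $O(1/n)$ with $n$ agents. This rate is optimal: no strategyproof mechanism is always EF1 and approximately Pareto-efficient, however large the market. Moreover, unless capacities grow at least logarithmically with the number of goods, EF1 and approximate efficiency rule out even approximate strategyproofness.
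\end{abstract}

\maketitle

\section{Introduction}

Universities give students schedules of courses, and food bank networks give their members baskets of donations. In such \emph{combinatorial assignment} problems, goods are indivisible, preferences exhibit complementarities, and money cannot be used. The designer would like the allocation to be efficient and fair, and would like truthful reporting to be a dominant strategy.

Taken literally, these goals conflict: efficiency and strategyproofness lead, under mild further conditions, to dictatorships (P\'apai, 2001; Hatfield, 2009). Budish (2011) responded by relaxing all three. His Approximate Competitive Equilibrium from Equal Incomes (ACEEI) is efficient for slightly adjusted capacities, envy-free up to one good (EF1), and strategyproof in the large. Nguyen, Teytelboym, and Vardi (2025), henceforth NTV, added ex-ante guarantees with their Competitive Equilibrium from Random Incomes (CERI). They also strengthened the incentives: in their CERI-L mechanism, with high probability no agent can gain by lying. In both papers indivisibility explains the relaxations of fairness and market clearing. Is the relaxation of strategyproofness needed as well?

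We show that it is not, provided that efficiency may fail with a small probability. We also determine how small this probability can be.

The obstacle is that equilibrium prices jump. Suppose that each agent faces prices computed from the reports of the others. Truthtelling is then dominant, but near a jump different agents face very different prices, which destroys EF1 and can violate capacities. Excluding the pivotal agents violates EF1. Closing the market whenever someone is pivotal makes other agents pivotal for the closure. Our main idea is that \emph{every equilibrium can be wound down gradually}. There is a short sequence of shrinking menus, from the equilibrium budget sets to the closed market, such that the allocation is feasible and EF1 however the agents are divided between two consecutive menus. Each agent can then be placed along this sequence according to how close the \emph{other} agents' reports are to a jump.

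First, we turn this idea into a mechanism, CERI-D (Theorem~\ref{thm:main}). It is strategyproof, feasible and EF1 for every realization of its randomness. At every profile, with high probability, its outcome is a draw from a CERI for slightly reduced capacities. No assumption is made on the distribution of preferences. If all goods have comparable capacities and bundles have bounded size, capacities of order $m^3$, up to logarithmic factors, suffice for $m$ goods. The guarantee for CERI-L depends instead on the number of possible rankings of bundles.

Second, we show that the chance of inefficiency cannot be removed (Theorem~\ref{thm:rate}). In a market with nine goods and $n$ agents, any strategyproof mechanism fails EF1 or approximate Pareto efficiency with probability at least $1/n$ at some profile. CERI-D attains this rate. In particular, no deterministic mechanism has all three properties, and neither ACEEI nor CERI has a strategyproof selection.

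Third, we show that large capacities alone are not enough (Theorem~\ref{thm:goods}). There are markets with bundles of bounded size and capacities of order $\log m$ in which \emph{every} mechanism that is EF1 and approximately efficient lets some agent gain more than $1/4$ in probability by lying.

\begin{table}[ht]
\centering\small
\begin{tabular}{l|cccc}
\hline
Mechanism & Strategyproof & Feasible & EF1 & Efficient\\
\hline
Random serial dictatorship & Yes & Yes & No & Ex post\\
ACEEI & In the large & Approx. & Yes & Approx.\\
Hashimoto (2018) & Yes & Yes & Asymp. & Asymp.\\
CERI-L & With high prob. & Approx. & Yes & Asymp.\\
CERI-D (this paper) & Yes & Yes & Yes & Asymp.\\
\hline
\end{tabular}
\medskip
\caption{``Yes'' means at every profile and in every realization.}
\end{table}

Section~\ref{sec:related} reviews earlier work and Section~\ref{sec:model} sets up the model. Section~\ref{sec:wind} shows how to wind down an equilibrium, Section~\ref{sec:mech} presents the mechanism, and Section~\ref{sec:limits} gives the impossibility results. Section~\ref{sec:conclusion} concludes.

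\section{Relationship to existing work}\label{sec:related}

\subsection*{Approximate incentives}
Azevedo and Budish (2019) formalize strategyproofness in the large. NTV obtain their stronger guarantee by rounding the type counts to a random grid. We borrow their equilibrium concept and their idea of making prices locally constant by randomization. Echenique, Erlanson, and Vakarova (2026) obtain exact ex-ante efficiency, with vanishing envy and gains from manipulation, near a known limit economy. Kojima and Manea (2010) and Nguyen (2026) show that, under unit demand, suitable conditions on supply make truthtelling optimal for a given utility function whatever the demand. Theorem~\ref{thm:goods} shows that, for bundles and with EF1, the size of the capacities alone cannot provide such a guarantee.

\subsection*{Exact incentives}
Computing each agent's prices from the others' reports is a classical device; see C\'ordoba and Hammond (1998). The closest positive result is due to Hashimoto (2018), whose mechanism is strategyproof and feasible, and is efficient and envy-free in the limit. It does not guarantee EF1 in a finite market. The online mechanism of Nguyen, Teytelboym, and Vardi (2023) is strategyproof up to one good and EF1 for most agents. Requiring exact strategyproofness and exact EF1 together is known to be very restrictive for deterministic mechanisms (Amanatidis et al., 2017; Babaioff and Manaker Morag, 2024). Bu and Tao (2024) obtain truthfulness in expectation with relaxations of envy-freeness for additive utilities. To our knowledge, Theorem~\ref{thm:main} is the first result that combines these two exact properties with asymptotic efficiency for arbitrary preferences. Unlike the dictatorship theorems, our impossibility results allow randomization, approximate efficiency and approximate incentives.

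\subsection*{Techniques}
We select among equilibria with the exponential shifts of Miller, Peng, and Xu (2013). Measuring the distance to an unstable input comes from differential privacy (Dwork and Lei, 2009). Othman, Papadimitriou, and Rubinstein (2016) simulate circuits with ACEEI, and Tr\"obst and Vazirani (2024) use auxiliary agents to make fair and efficient lotteries behave like equilibria. Our lower bounds follow these ideas and use the purification gate of Deligkas et al.\ (2022), but they concern incentives rather than computation.

\section{Model}\label{sec:model}

There is a set $I$ of $n$ agents, and there are $m$ goods with capacities $c\in\mathbb N^m$. A \emph{bundle} is an element of $X=\{x\in\mathbb N^m:|x|\le\Delta\}$, where $|x|=\sum_jx_j$. Agent $i$ has an arbitrary strict ranking $\succ_i$ of $X$. Bundles ranked below $0$ are unacceptable. We write $e_j$ for one unit of good $j$.

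An allocation $(x_i)_{i\in I}$ is \emph{feasible} for capacities $c'$ if $\sum_ix_i\le c'$. It is \emph{Pareto-efficient for $c'$} if it is feasible for $c'$ and no allocation feasible for $c'$ Pareto dominates it. It is \emph{EF1} if, for all $i,i'$ with $x_{i'}\ne0$, some good $j$ in $x_{i'}$ satisfies $x_i\succeq_i x_{i'}-e_j$.

A mechanism maps preference profiles to lotteries over allocations. It is \emph{$\eta$-strategyproof} if, at every profile, no misreport raises an agent's probability of receiving a bundle in any of her upper contour sets by more than $\eta$. It is \emph{strategyproof} if $\eta=0$. For a deterministic mechanism, this says that truthtelling is a dominant strategy.

A profile of individual lotteries is \emph{ordinally envy-free} if each agent's lottery stochastically dominates every other agent's lottery in her own ranking. It is \emph{ordinally efficient for $c'$} if its expected use is at most $c'$ and no other such profile stochastically dominates it for all agents, and strictly for one (Bogomolnaia and Moulin, 2001).

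Agents receive independent budgets $b_i$, uniform on $[1,1+1/\Delta]$. At prices $p\ge0$, agent $i$ demands her favorite bundle with $p\cdot x\le b_i$. Following NTV, $p$ is a vector of \emph{CERI prices for $c'$} if expected aggregate demand is at most $c'$, with equality for goods with positive prices. The demand lotteries are then ordinally envy-free, since all agents face the same random budget set. They are ordinally efficient for $c'$, since any bundle that an agent prefers to her demand costs more than her budget. The same argument shows that the realized demands are Pareto-efficient for any capacities that they respect and that they exhaust for goods with positive prices.

\section{Winding down an equilibrium}\label{sec:wind}

Fix a \emph{reserve} $W$ with $1\le W\le\Delta n$. This is the number of units of each good that the designer is willing to leave unused. Put
\[
V=\min\Big\{\Delta n,\sum_jc_j\Big\},\qquad \lambda=\ln\frac{4\Delta^2mn}{W}.
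\]
A good with $c_j<W$ is withheld: it gets the unaffordable price $3$ and is ignored. This only lowers our bounds, so we assume that $c_j\ge W$ for all $j$. In particular, $V\ge W$. We aim at the capacities $a=c-\frac W2\one$.

The obvious way to close a market gradually is to raise prices, starting with goods in excess demand. Income effects defeat this approach.

\begin{example}
An agent with budget $1$ ranks $e_1+e_2$ first and $2e_1$ second. At prices $(0.1,0.9)$ she buys one unit of good 1. A small increase in the price of good 1 doubles her demand for it.
\end{example}

We therefore keep the equilibrium prices fixed and add further budget constraints, each in a new currency. An agent who is displaced by a new constraint moves to a bundle that is cheaper in that currency, so no such reversal occurs in value terms.

For $T>0$, let $F_T(u)=(e^{Tu}-1)/(e^T-1)$, a distribution function on $[0,1)$. Set
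\[
h=\frac W{32},\quad R=\frac Vh,\quad T=2\ln(4\Delta R),\quad G=\frac h{2\Delta T},\quad S=\Big\lfloor\frac VG\Big\rfloor+1,
\]
and $L=S(\Delta+1)$. Besides $b_i$, each agent receives independent draws $\xi_{i1},\dots,\xi_{iS}$ from $F_T$. We call $(b_i,\xi_{i1},\dots,\xi_{iS})$ her \emph{personal draws}.

\begin{definition}
A \emph{plan} $\pi$ consists of prices $p\in[0,3]^m$ and, for each \emph{stage} $t=1,\dots,S$, prices $q_t\in[1,1+R]^m$ and a number $\theta_t\in[0,\Delta(1+R)]$, with $\theta_S=0$. For $0\le t\le S$ and $0\le k\le\Delta$, let
\begin{align*}
M_i^t&=\{x\in X: p\cdot x\le b_i\text{ and } q_s\cdot x\le\theta_s+\xi_{is}\text{ for all }1\le s\le t\},\\
C_t^k&=\{x\in X: q_t\cdot y\le\theta_t+1\text{ for all bundles }y\le x\text{ with }|y|\le|x|-k\}\quad(t\ge1).
\end{align*}
Agent $i$'s \emph{menu} at step $0$ is $M_i^0$. Stage $t$ consists of the next $\Delta+1$ steps, with menus
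\[
M_i^{t-1}\cap C_t^{\Delta-1},\ \dots,\ M_i^{t-1}\cap C_t^{0},\ M_i^t .
\]
\end{definition}

The sets $C_t^k$ phase in the new constraint one unit at a time, starting from $C_t^\Delta=X$. Menus shrink from step to step and always contain $0$. At step $L$ every menu is $\{0\}$, because $\theta_S=0$, $\xi_{iS}<1$ and $q_S\ge\one$.

\begin{proposition}[Adjacent steps]\label{prop:adjacent}
Fix a plan and any personal draws. If each agent receives her favorite bundle from her menu at step $\ell-1$ or at step $\ell$, the allocation is EF1.
\end{proposition}

\begin{proof}
Let $x\ne0$ be in the menu of $i'$, and let $j$ be a good in $x$ with the highest price $p_j$. We show that $x-e_j$ is in the menu of $i$. First, $p\cdot(x-e_j)\le(1-1/\Delta)(1+1/\Delta)\le b_i$. If $i$ has completed stage $t$, then $x\in C_t^0$, so $q_t\cdot(x-e_j)\le\theta_t$. If $i$ is subject to $C_t^k$, then $x\in C_t^{k+1}$, so $x-e_j\in C_t^k$.
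\end{proof}

It remains to control feasibility. Let $x_i^\ell$ be agent $i$'s favorite bundle at step $\ell$ of $\pi$. For $Q\subseteq I$ and $1\le\ell\le L$, define the initial demand and the peak demand by
\[
D_j(Q)=\sum_{i\in Q}x_{ij}^0,\qquad Z_{\ell j}(Q)=\sum_{i\in Q}\max\{x_{ij}^{\ell-1},x_{ij}^{\ell}\}.
\]
Taking expectations over the personal draws, define the \emph{error} of the plan as
\[
\mathrm{err}_\pi(Q)=\max\Big\{0,\ \max_{\ell,j}\big(\E Z_{\ell j}(Q)-a_j\big),\ \max_{j:\,p_j>0}\big(a_j-\E D_j(Q)\big)\Big\}.
\]
A plan with a small error starts at an approximate equilibrium and stays nearly feasible until the market is closed.

\begin{proposition}[Existence of plans]\label{prop:plans}
There is a finite set $\Pi$ of plans, independent of preferences, such that at every profile some $\pi\in\Pi$ has $\mathrm{err}_\pi(I)\le W/8$. Moreover,
\[
L=O(\Delta^2\lambda V/W),\qquad \ln(|\Pi|+1)=O(\Delta^2\lambda^2mV/W).
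\]
\end{proposition}

In the proof, each stage is itself an equilibrium in the new currency. Its prices are a subgradient of a convex potential, evaluated at the demand that these prices induce. The potential then falls by a fixed amount while few agents move. This is why the number of stages depends on neither the number of bundles nor the number of types.

\section{The CERI-D mechanism}\label{sec:mech}

\begin{definition}[CERI-D]
\ 
\begin{enumerate}
\item[(i)] Generate the personal draws. Independently, draw $\zeta_\pi$ from $F_{\ln(|\Pi|+1)}$ for each $\pi\in\Pi$.
\item[(ii)] Collect the reports. For $Q\subseteq I$ and $\pi\in\Pi$, define
\begin{align*}
\mathrm{score}_\pi(Q)&=\mathrm{err}_\pi(Q)+\tfrac W8\zeta_\pi,\\
\mathrm{lead}_\pi(Q)&=\min_{\pi'\ne\pi}\mathrm{score}_{\pi'}(Q)-\mathrm{score}_\pi(Q),\\
\mathrm{slack}_\pi(Q)&=\min_{\ell,j}\big(c_j-Z_{\ell j}(Q)\big).
\end{align*}
Let $\sigma_\pi(Q)=\min\{\mathrm{lead}_\pi(Q),\mathrm{slack}_\pi(Q)\}$ and $\sigma(Q)=\max_\pi\sigma_\pi(Q)$.
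\item[(iii)] Let $k_i$ be $\lfloor\sigma(I\setminus\{i\})/(4\Delta)\rfloor$, truncated to $\{0,\dots,L\}$. Give agent $i$ her favorite bundle at step $L-k_i$ of a plan that attains $\sigma(I\setminus\{i\})$.
\end{enumerate}
Ties between plans are broken in a fixed order.
\end{definition}

The plan with the lowest score at $I$ is called the \emph{winner}. The margin $\sigma$ measures how far the reports are from changing the winner or making it infeasible. The market is fully open when the margin is large, and it closes step by step as the margin vanishes.

\begin{theorem}[CERI-D]\label{thm:main}
There is an absolute constant $K$ such that the following holds for all $n,m,\Delta,c$ and $1\le W\le\Delta n$, with
\[
\delta=K\Delta^5m\lambda^3\,\frac{V^2}{W^3}.
\]
\begin{enumerate}
\item[(i)] For every realization of its randomness, CERI-D is strategyproof.
\item[(ii)] For every realization and every profile, its allocation is feasible for $c$ and EF1.
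\item[(iii)] At every profile, the winner's prices $p$ are independent of the budgets and are CERI prices for some capacities between $c-W\one$ and $c$. With probability at least $1-\delta$, every agent receives her demand at $p$, and the allocation is Pareto-efficient for some capacities between $c-W\one$ and $c$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (i) and (ii)]
An agent receives her favorite bundle from a menu that does not depend on her report. This proves (i).

Removing one agent changes each error and each slack by at most $\Delta$. It therefore changes each $\sigma_\pi$, and also $\sigma$, by at most $2\Delta$. The numbers $\sigma(I\setminus\{i\})$ thus lie in an interval of length $4\Delta$, so the $k_i$ differ by at most one.

If all $k_i$ are zero, nothing is allocated. If $k_i\ge1$ and $i$ follows $\pi$, then $\sigma_\pi(I)\ge2\Delta>0$. Hence $\pi$ is the unique winner and has positive slack at $I$. Agents with $k_i=0$ have the menu $\{0\}$, so we may regard them as following the winner too. All agents are therefore at two consecutive steps $\ell-1,\ell$ of one plan. Proposition~\ref{prop:adjacent} gives EF1, and the use of good $j$ is at most $Z_{\ell j}(I)<c_j$.
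\end{proof}

Part (iii) is proved in Appendix~\ref{app:main}. It says that the outcome agrees, with probability $1-\delta$, with a draw from an ordinally efficient and ordinally envy-free lottery allocation. In particular, ex-ante envy is at most $2\delta$ in probability. Two cases are of special interest.
\begin{itemize}
\item If $m$ and $\Delta$ are fixed, then $W=\varepsilon n$ gives $\delta=O(1/n)$ for each fixed $\varepsilon$. A reserve of $n^{2/3}\ln^2n$ units already gives $\delta\to0$.
\item If all capacities lie in $[\underline c,2\underline c]$, then $W=\varepsilon\underline c$ gives $\delta=O\big(\Delta^5m^3\lambda^3/(\varepsilon^3\underline c)\big)$.
\end{itemize}
By averaging, for any prior over profiles there is also a single \emph{deterministic} mechanism that is strategyproof, always feasible and always EF1, and is approximately efficient with probability $1-\delta$ under that prior.

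\section{Limits of efficiency, envy-freeness and incentives}\label{sec:limits}

Theorem~\ref{thm:main} makes three concessions. Efficiency can fail, capacities must be large relative to the number of goods, and ex-ante envy-freeness is approximate. None of them can be avoided.

Let $\varepsilon_0=10^{-4}$. Call an allocation \emph{good} if it is EF1 and Pareto-efficient for some $c'$ with $(1-\varepsilon_0)c\le c'\le(1+\varepsilon_0)c$. A mechanism has \emph{failure probability at most $\delta$} if, at every profile, its outcome is good with probability at least $1-\delta$. We do not require prices, anonymity or feasibility for $c$. In the next two theorems, $\Delta$ and $K$ are absolute constants, which we have not tried to optimize.

\subsection{The probability of failure}

\begin{theorem}[Optimal rate]\label{thm:rate}
For arbitrarily large $n$, there is a market with nine goods and capacities at least $n/K$ in which every $\eta$-strategyproof mechanism with failure probability at most $\delta$ satisfies $\delta+\eta\ge1/n$.
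\end{theorem}

In these markets CERI-D achieves $\eta=0$ and $\delta=O(1/n)$. The proof builds a market with two stable regimes. As agents change their reports one by one, the market must pass from the regime they prefer to the other one. Efficiency and EF1 force the passage to be a jump, and an agent who triggers the jump would rather not do so.

\subsection{The number of goods}

\begin{theorem}[Many goods]\label{thm:goods}
For arbitrarily large $r$, there is a market with at most $K\cdot10^r$ goods and all capacities between $r$ and $Kr$ in which no mechanism with failure probability at most $1/20$ is $\frac14$-strategyproof.
\end{theorem}

Thus capacities of order at least $\log m$ are needed even for weak incentive guarantees. The theorem covers every implementation of ACEEI or CERI with nearly equal budgets whose clearing error is small for each good. EF1 is essential in both theorems, since random serial dictatorship is strategyproof and always Pareto-efficient.

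\subsection{Ex-ante envy}

The last observation explains why CERI-D, unlike CERI-L, is not exactly ordinally envy-free. It is a large-market counterpart of the impossibility results of Bogomolnaia and Moulin (2001) and Shende and Purohit (2023).

\begin{proposition}[Ordinal envy-freeness]\label{prop:envy}
Consider $4r+1$ unit-demand agents and two goods, each with capacity $r\ge10$. No strategyproof and ordinally envy-free mechanism has the following property. At every profile, its outcome agrees with probability at least $0.95$ with a draw from a (possibly randomly selected) lottery allocation that is ordinally envy-free and is ordinally efficient for capacities within $5\%$ of the true ones.
\end{proposition}

\section{Conclusion}\label{sec:conclusion}

In large combinatorial assignment problems, dominant-strategy incentives, exact feasibility and EF1 are compatible with asymptotic efficiency. The cost is a probability of failure of order $1/n$, and it cannot be avoided.

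Three questions remain. The first is to close the gap between the necessary capacity, of order $\log m$, and the sufficient capacity, of order roughly $m^3$. The second is computational: CERI-D searches over exponentially many plans, and we do not offer it as a practical algorithm. The third concerns the rare event in which it fails. The market may then be nearly or fully closed, and we do not know how much can be guaranteed to the agents in that event.

\appendix
\section{Omitted proofs}

\subsection{Proof of Proposition~\ref{prop:plans}}
Fix a profile. We construct a plan and then round it.

\subsubsection*{Initial prices}
Expected demand $d(p)$ is continuous because budgets have a density. By Brouwer's theorem, the map that projects $p+d(p)-a$ onto $[0,3]^m$ has a fixed point $p$. Nobody demands a good with price $3$, and $a_j>0$. Hence $y^0:=d(p)\le a$, with equality where $p_j>0$. Define the convex potential
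\[
\Psi(y)=\sum_jy_j+R\sum_j(y_j-a_j)^+ .
\]
Then $\Psi(y^0)\le V$. Any $y\ge0$ with $\Psi(y)\le V$ satisfies $|y|\le V$ and $y\le a+h\one$.

\subsubsection*{One stage}
Suppose that the stages before $t$ are fixed. Let $x_i$ be agent $i$'s favorite bundle in $M_i^{t-1}$, and suppose that $y^{t-1}=\sum_i\E x_i$ satisfies $\Psi(y^{t-1})\le V$. For a candidate $(q,\theta)$, let $y(q,\theta)$ be the expected demand after adding the constraints $q\cdot x\le\theta+\xi_{it}$, and put
\[
\Gamma(q,\theta)=\sum_i\E\,(q\cdot x_i-\theta-\xi_{it})^+ .
\]
Both functions are continuous, since $\xi_{it}$ has a density and is independent of $M_i^{t-1}$. Call $i$ \emph{displaced} if $q\cdot x_i>\theta+\xi_{it}$. An agent who is not displaced keeps $x_i$. A displaced agent moves to a bundle whose $q$-value is at most $\theta+\xi_{it}$. Therefore
\begin{equation}\label{eq:gain}
q\cdot y(q,\theta)\le q\cdot y^{t-1}-\Gamma(q,\theta).
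\end{equation}

Let $(q_t,\theta_t)$ be a fixed point of the map that projects
\[
\big(q+y(q,\theta)-a,\ \ \theta+\Gamma(q,\theta)-G\big)
\]
onto $[1,1+R]^m\times[0,\Delta(1+R)]$. Write $y^t$ and $\Gamma_t$ for the values at this point. Since $\Gamma=0$ when $\theta=\Delta(1+R)$, we have $\Gamma_t\le G$, with equality if $\theta_t>0$. Also, $q_{tj}=1$ if $y_j^t<a_j$, and $q_{tj}=1+R$ if $y_j^t>a_j$. So $q_t$ is a subgradient of $\Psi$ at $y^t$, and \eqref{eq:gain} gives
\[
\Psi(y^t)\le\Psi(y^{t-1})+q_t\cdot(y^t-y^{t-1})\le\Psi(y^{t-1})-\Gamma_t .
\]
Thus $\Psi(y^t)\le V$. Since $SG>V$, some stage $t\le S$ has $\theta_t=0$. From then on all demands are zero, and we take $q_s=\one$ and $\theta_s=0$ in the remaining stages.

\subsubsection*{Few agents are displaced}
Let $\xi\sim F_T$. For $u\in[0,1]$, integration gives
\[
T\,\E(u-\xi)^+=F_T(u)-\frac{Tu}{e^T-1}.
\]
By monotonicity, $\Pr(\xi<u)\le T\,\E(u-\xi)^++T/(e^T-1)$ for every real $u$. Only agents with $x_i\ne0$ can be displaced, and their expected number is at most $|y^{t-1}|\le V$. With $v=4\Delta R\ge128$, we have $e^T-1=v^2-1\ge v\ln v=V/G$. The expected number of agents displaced in stage $t$ is therefore at most
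\[
T\Gamma_t+\frac{TV}{e^T-1}\le2TG=\frac h\Delta .
\]

\subsubsection*{Rounding}
Let $1/\gamma=\lceil2|X|(S+1)T\Delta^3n/h\rceil$, and let $\Pi$ be the set of plans whose entries are all multiples of $\gamma$. Round all entries of our plan down to obtain $\pi\in\Pi$. Call agent $i$ \emph{affected} if rounding changes one of $M_i^0,\dots,M_i^S$.

Each $p\cdot x$ and each $q_t\cdot x-\theta_t$ changes by at most $\Delta\gamma$. The densities of $b_i$ and $\xi_{it}$ are at most $\Delta$ and $2T$. A union bound over bundles and constraints shows that $i$ is affected with probability at most $2|X|(S+1)T\Delta^2\gamma\le h/(\Delta n)$.

Consider an agent who is neither affected nor displaced in stage $t$. Under $\pi$ she chooses the same bundle $x_i$ just before stage $t$ and at its end. Since menus are nested, she chooses it throughout the stage. Any other agent uses at most $\Delta$ units of a good. For each step $\ell$ of stage $t$, it follows that
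\[
\E Z_{\ell j}(I)\le y_j^{t-1}+2h\le a_j+3h .
\]
A price that is positive after rounding was positive before, so $\E D_j(I)\ge a_j-h$ for such goods. Hence $\mathrm{err}_\pi(I)\le3h\le W/8$.

Finally, $T=O(\lambda)$ and $S=O(\Delta\lambda V/W)$, which gives the bound on $L$. Since $|X|\le(m+1)^\Delta$, each of the at most $(S+1)(m+1)$ entries of a plan takes $\exp(O(\Delta\lambda))$ values. This gives the bound on $|\Pi|$. \qed

\subsection{Proof of Theorem~\ref{thm:main}(iii)}\label{app:main}
All quantities are evaluated at $I$. The winner depends only on the reports and on $\zeta$, so it is independent of the personal draws. By Proposition~\ref{prop:plans}, its error is at most $W/4$. Thus
\begin{equation}\label{eq:winner}
\E D_j\le\E Z_{1j},\qquad \E Z_{\ell j}\le c_j-\tfrac W4,\qquad \E D_j\ge c_j-\tfrac{3W}4\ \text{ if }p_j>0 .
\end{equation}
Its prices are CERI prices for the capacities that equal $\E D_j$ when $p_j>0$ and $c_j$ otherwise.

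Put $\tau=4\Delta L+2\Delta$. We may assume that $\tau\le W/8$, since otherwise $\delta\ge1$ for large $K$.

\subsubsection*{The lead is large}
Let $N=|\Pi|$ and $F=F_{\ln(N+1)}$. On $[0,1)$ the density of $F$ equals $\ln(N+1)\,(F+1/N)$. Given all the other shifts, plan $\pi$ wins when $\zeta_\pi$ is below some threshold $u_\pi$. It wins with a lead below $\tau$ only when $\zeta_\pi\in[u_\pi-8\tau/W,\,u_\pi]$. This has conditional probability at most
\[
\frac{8\tau}W\,\ln(N+1)\Big(F(u_\pi)+\frac1N\Big).
\]
Almost surely exactly one plan wins, so $\sum_\pi\E F(u_\pi)=1$. The winner's lead is therefore below $\tau$ with probability at most
\[
\frac{16\tau\ln(N+1)}W=O\Big(\frac{\Delta^5m\lambda^3V^2}{W^3}\Big).
\]

\subsubsection*{Demand is concentrated}
Condition on the winner. Each $D_j$ and $Z_{\ell j}$ is a sum of independent terms in $[0,\Delta]$, and its mean is at most $\min\{c_j,\Delta n\}\le V$. By Bernstein's inequality and $W\le V$, it deviates from its mean by more than $W/8$ with probability at most
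\[
2\exp\Big(-\frac{W^2}{134\Delta V}\Big)\le\frac{268\Delta V}{W^2}.
\]
The union bound over these $m(L+1)$ variables is $O(\Delta^3m\lambda V^2/W^3)$.

Outside these two events, \eqref{eq:winner} gives a slack of at least $W/8\ge\tau$. So $\sigma(I)\ge\tau$, and $\sigma(I\setminus\{i\})\ge4\Delta L$ for every $i$. All agents are then at step $0$ of the winner and receive their demands at $p$. Moreover, $D_j\ge c_j-7W/8$ whenever $p_j>0$. The allocation is Pareto-efficient for the capacities that equal $D_j$ when $p_j>0$ and $c_j$ otherwise. \qed

\subsection{Threshold networks}
The proofs of Theorems~\ref{thm:rate} and~\ref{thm:goods} share one construction. Throughout, $r$ is a sufficiently large multiple of $200$.

We describe a preference by a \emph{list} of bundles in which no entry contains an earlier one. The agent ranks a bundle by the first entry it contains. Among bundles with the same first entry, she ranks the entry itself highest and the others arbitrarily. Nonzero bundles that contain no entry are unacceptable. In a Pareto-efficient allocation, she holds an entry of her list or nothing. A bundle is \emph{offered} if every agent who lists it holds it or an earlier entry.

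A \emph{network} has nodes and tickets. Each node $v$ has an integer threshold $t_v\in[0,2r]$. A ticket $[A\,|\,A']$ \emph{reads} a set $A$ of at most two nodes and \emph{writes} to a set $A'$ of at most three nodes, where $A\cup A'\ne\emptyset$. Agents called \emph{users} list tickets. We require the following.
\begin{itemize}
\item Nodes and tickets are partitioned into blocks of at most twelve members. Each block contains a node, and each ticket is in the same block as the nodes it writes to.
\item Each node is read by at most two tickets.
\item For each node, at most $2r$ users list a ticket that reads it, and at most $3r$ users list a ticket that writes to it.
\end{itemize}
The \emph{load} of a node is the number of users who hold a ticket that writes to it.

\begin{lemma}\label{lem:network}
Every network can be realized by a market with two goods per node and one per block, in which tickets are bundles. Bundle sizes are $O(1)$, capacities lie between $r$ and $O(r)$, and there are $O(r)$ auxiliary agents per block. Capacities and auxiliary preferences do not depend on the users' lists. In every good allocation, each node is \emph{open}, \emph{closed} or \emph{undecided}, and:
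\begin{enumerate}
\item[(a)] a ticket that reads only open nodes is offered, and a ticket that reads a closed node is held by nobody;
\item[(b)] node $v$ is open if its load is at most $t_v$, and closed if its load is at least $t_v+r/100$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H=5000$, $B=10^5$ and $\Delta=B+2$. We identify goods with unit vectors. Node $v$ has a good $\alpha_v$ with capacity $5r$ and a good $\beta_v$ with capacity $H(t_v+r/200+4r)$. Each block has a good $g$, its \emph{gold}. Ticket $[A\,|\,A']$ is the bundle
\[
x=2\sum_{v\in A}\alpha_v+H\sum_{v\in A'}\beta_v .
\]
Let $x^+$ be $x$ with one more unit of each good it contains. The auxiliary agents are as follows, where $g$ is the gold of the relevant block.
\begin{center}
\begin{tabular}{lll}
\hline
Agents & First entry & Second entry\\
\hline
$2Hr$ monitors per node $v$ & $2\beta_v+(B-2)g$ & $\alpha_v$\\
$H+1$ sellers per node $v$ & $(B+1)g$ & $\beta_v+(B-3)g$\\
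one buyer per node $v$ & $3\beta_v+(B-1)g$ & $(B-1)g$\\
one buyer per ticket $x$ & $x^+$ & $(B-1)g$\\
\hline
\end{tabular}
\end{center}
If a block has $J$ such agents, add $4J$ \emph{anchors} who list only $Bg$, and give $g$ capacity $3JB$.

Fix a good allocation, and capacities $c'$ for which it is Pareto-efficient. Spare units are counted relative to $c'$. We use EF1 only through the following fact.
\begin{equation}\label{eq:offer}
\text{If someone holds $y$, and $y_j>x_j$ for every good $j$ in $x$, then $x$ is offered.}
\end{equation}
Indeed, $y$ contains $x$ after the removal of any one unit.

There is too little gold for all anchors. If none were served, at least $B$ units would be spare, contradicting efficiency. So some anchor holds $Bg$ and another holds nothing. By \eqref{eq:offer}, $(B-1)g$ is offered and nobody holds $(B+1)g$.

Suppose that three units of $\beta_v$ are spare. The buyer of $v$ then holds her first entry, since otherwise she could add these units to her gold. By \eqref{eq:offer}, all monitors of $v$ hold their first entry.

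It follows that, in any case, \emph{some} monitor of $v$ holds her first entry. Otherwise at most $3Hr+O(1)$ units of $\beta_v$ would be used, and three would be spare. By \eqref{eq:offer}, every seller of $v$ therefore holds $\beta_v+(B-3)g$. Each would gain by exchanging her unit of $\beta_v$ for four units of gold.

Call $v$ open if three units of $\alpha_v$ are spare, closed if some monitor of $v$ holds nothing, and undecided otherwise. By efficiency, a node cannot be both open and closed.

For (a), if $v$ is closed, then \eqref{eq:offer} shows that nobody holds two units of $\alpha_v$. Now let ticket $x$ read only open nodes, and suppose that its buyer holds $(B-1)g$. She can take the spare units of the goods $\alpha_v$ and buy from all sellers of the nodes that $x$ writes to. This costs at most $12(H+1)\le B-1$ units of gold and is a Pareto improvement. So she holds $x^+$, and $x$ is offered.

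For (b), note that $c'$ and $c$ differ by less than $Hr/1000$ for $\beta_v$. If the load is at most $t_v$, at most $H(t_v+4r)+O(1)$ units of $\beta_v$ are used, so three are spare. No monitor then holds $\alpha_v$, so at most $4r+6$ units of $\alpha_v$ are used, and $v$ is open. If the load is at least $t_v+r/100$, at most $4Hr-Hr/250$ units of $\beta_v$ remain for the monitors. At least $Hr/500=10r$ monitors then miss their first entry. There are fewer than $6r$ units of $\alpha_v$, so $v$ is closed.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rate}}
Take one block with nodes $u_1,u_2,u_3,z$ and thresholds $r/4$, $r/2$, $3r/4$ and $3r/2$. The market of Lemma~\ref{lem:network} has nine goods and $n=\Theta(r)$ agents. There are $r$ users who list only $[z\,|\,u_1,u_2,u_3]$, and $r$ who list only $[u_2\,|\,z]$. Let $y$ and $y'$ be the numbers served in these two groups. Each of $2r$ further users is either
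\[
\text{\emph{quiet}: }\ [u_1\,|\,\emptyset],\ [u_3\,|\,\emptyset]\qquad\text{or}\qquad\text{\emph{loud}: }\ [u_1\,|\,z],\ [u_3\,|\,z],\ [\emptyset\,|\,z].
\]
In profile $k$, the first $k$ of them are loud. In a good allocation each loud user holds a ticket, because $[\emptyset\,|\,z]$ is offered. So $z$ has load $k+y'$, and each $u_j$ has load $y$. Good allocations have three properties.
\begin{enumerate}
\item If $k=2r$, then $z$ is closed, so $y=0$ and $u_1$ is open. If $k=0$, then $z$ is open, so $y=r$ and $u_3$ is closed.
\item If $k\ge r$, then $u_1$ is not undecided. Otherwise $y<0.26r$, so $u_2$ is open, $y'=r$, $z$ is closed and $y=0$, which makes $u_1$ open.
\item If $k\le r$, then $u_3$ is not undecided. Otherwise $y>0.75r$, so $u_2$ is closed, $y'=0$, $z$ is open and $y=r$, which makes $u_3$ closed.
\end{enumerate}
Also, if $u_1$ is open then $u_3$ is open, and if $u_3$ is closed then $u_1$ is closed.

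Let $U_1$ be the set of bundles that contain $[u_1\,|\,\emptyset]$, and $U_3$ the set of bundles that contain $[u_1\,|\,\emptyset]$ or $[u_3\,|\,\emptyset]$. These are upper contour sets of a quiet user. For $j\in\{1,3\}$, all quiet and loud users receive a bundle in $U_j$ if $u_j$ is open, and none does if $u_j$ is closed.

Fix a choice of $c'$ for each good allocation. Let $f_j(k)$ be the probability that, at profile $k$, the outcome is good and $u_j$ is open. For $k>r$, consider the $k$th of these users at profile $k-1$, where she is quiet. By (2), truthtelling gives her $U_1$ with probability at most $f_1(k-1)+\delta$. Claiming to be loud gives her $U_1$ with probability at least $f_1(k)$. Hence
\[
f_1(k-1)\ge f_1(k)-\delta-\eta\qquad(r<k\le2r).
\]
In the same way, (3) gives $f_3(k-1)\ge f_3(k)-\delta-\eta$ for $1\le k\le r$. Since $f_1(2r)\ge1-\delta$, $f_3(r)\ge f_1(r)$ and $f_3(0)=0$, we obtain $(2r+1)(\delta+\eta)\ge1$. Finally, $n\ge2r+1$. \qed

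\subsection{Proof of Theorem~\ref{thm:goods}}
Let $d$ be the smallest odd integer with $P:=2^d\ge10^r$. A \emph{group} is a set of $r$ users who list a single ticket. The network has the following parts.
\begin{itemize}
\item There is a complete binary tree of depth $d$ with leaves $v_1,\dots,v_P$. The root has threshold $0.9r$. For each internal node, a group reads that node and writes to its two children, whose thresholds are $0.01r$ and $0.02r$.
\item For each \emph{position} $k\le P$ and each $s\in\{0,1\}$, there are nodes $u_{ks}$ and $w_{ks}$ with thresholds $0.01r$ and $0.02r$. A group lists $[u_{ks}\,|\,u_{k,1-s},w_{ks}]$. The \emph{literal} $(k,s)$ is the ticket $[w_{ks},v_k\,|\,u_{k,1-s}]$.
\item There are $r$ \emph{applicants}. Each lists some literals, followed by $[\emptyset\,|\,\text{root}]$.
\end{itemize}
The blocks are formed by the root, the pairs of siblings and the pairs $\{u_{k,1-s},w_{ks}\}$, each with the tickets that write to it. The market has $O(10^r)$ goods.

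\subsubsection*{Properties of good allocations}
Let $Y$ be the number of applicants who hold a literal. The others hold their last entry, so the root has load $r-Y$. The children of an open node are closed, and the children of a closed node are open. Siblings have the same load, so they cannot both be undecided. Hence at most one leaf is undecided.

If $Y\ge0.1r$, the root is open and all leaves are closed, which forces $Y=0$. If $Y\le0.09r$, the root is closed and all leaves are open. Thus
\begin{equation}\label{eq:Y}
Y<0.1r,\qquad\text{and all leaves are open if }Y\le0.09r .
\end{equation}

Each position $k$ has two properties.
\begin{enumerate}
\item[(P1)] At least one of $w_{k0}$ and $w_{k1}$ is open.
\item[(P2)] If someone holds $(k,s)$ and nobody lists $(k,1-s)$, then $w_{ks}$ is open and fewer than $0.02r$ applicants hold $(k,s)$.
\end{enumerate}
For (P1), if $w_{ks}$ is not open, its load exceeds $0.02r$, and so does the load of $u_{k,1-s}$. That node is then closed, so $w_{k,1-s}$ has load zero and is open. For (P2), if either conclusion fails, $u_{k,1-s}$ has load at least $0.02r$ and is closed. Then $u_{ks}$ has load zero and is open. Its whole group is served, so $w_{ks}$ is closed. This contradicts the assumption that someone holds $(k,s)$.

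\subsubsection*{Truthful reports}
Draw $s_1,\dots,s_P$ independently and uniformly from $\{0,1\}$. Each applicant lists each literal $(k,s_k)$ independently with probability $0.9$, in increasing order of $k$. Say that she \emph{succeeds} if her bundle contains one of her true literals. These bundles form one of her upper contour sets. Consider a mechanism with failure probability at most $0.05$. By \eqref{eq:Y}, some applicant $i$ succeeds with probability at most $0.15$, on average over the profiles.

\subsubsection*{A misreport}
With probability at least $1-(1-10^{1-r})^P\ge1-e^{-10}$, there is a position at which no other applicant lists a literal. Let $k^*$ be the first such position. Let $i$ report both literals at $k^*$, then every literal listed by another applicant in increasing order of position, and then $[\emptyset\,|\,\text{root}]$.

We claim that she holds a literal in every good allocation for the resulting profile. If $Y\le0.09r$, then \eqref{eq:Y} and (P1) show that a literal at $k^*$ is offered. Suppose instead that $Y>0.09r$ and that $i$ holds no literal. All literals held are then at positions $k\ne k^*$, where (P2) applies, and their leaves are not closed. Fewer than $0.02r$ applicants hold a literal whose leaf is undecided. So some other applicant holds a literal $(k,s_k)$ with $v_k$ open. By (P2) this literal is offered. Since $i$ lists it, we have a contradiction.

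The misreport depends only on the other applicants' lists. Conditional on those lists, the outcome is therefore independent of $i$'s true list. A literal listed by another applicant is one of her true literals with conditional probability $0.9$. The bit $s_{k^*}$ is still uniform, so each literal at $k^*$ is one of her true literals with conditional probability $0.45$. By misreporting, she succeeds with probability at least
\[
(1-e^{-10})\cdot0.95\cdot0.45>0.42 .
\]
Her average gain exceeds $0.27$, so her gain exceeds $1/4$ at some profile. \qed

\subsection{Proof of Proposition~\ref{prop:envy}}
Let $2r$ agents accept only good 1, and let $2r+1$ \emph{flexible} agents accept both goods. Ordinal envy-freeness gives all flexible agents the same probability $\rho$ of receiving a good. By strategyproofness, a flexible agent who reverses her ranking does not change this probability for herself. So a strategyproof and ordinally envy-free mechanism has the same $\rho$ however the flexible agents rank the goods.

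Now consider an ordinally envy-free lottery allocation that is ordinally efficient for capacities within $5\%$ of $r$. Suppose first that all flexible agents prefer good 1. Good 1 is then shared equally among all agents, good 2 is shared equally among the flexible agents, and efficiency exhausts both. Hence
\[
\rho\ge0.95\Big(\frac r{4r+1}+\frac r{2r+1}\Big)>0.68 .
\]
Suppose next that exactly one flexible agent prefers good 1. Either she never receives good 2, or the other flexible agents never receive good 1; otherwise they could trade probabilities. In the first case, $\rho$ equals the probability with which each of the $2r$ inflexible agents receives good 1. In the second, it equals the probability with which each of $2r$ flexible agents receives good 2. In both cases $\rho\le0.525$.

A mechanism with the stated property would have $\rho\ge0.63$ at the first profile and $\rho\le0.575$ at the second, a contradiction. \qed

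\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Amanatidis, G., G. Birmpas, G. Christodoulou, and E. Markakis (2017). Truthful allocation mechanisms without payments: Characterization and implications on fairness. \emph{Proceedings of EC}.

Azevedo, E. M. and E. Budish (2019). Strategy-proofness in the large. \emph{Review of Economic Studies} 86.

Babaioff, M. and N. Manaker Morag (2024). On truthful mechanisms without Pareto-efficiency: Characterizations and fairness. arXiv:2411.11131.

Bogomolnaia, A. and H. Moulin (2001). A new solution to the random assignment problem. \emph{Journal of Economic Theory} 100.

Bu, X. and B. Tao (2024). Truthful and almost envy-free mechanism of allocating indivisible goods: The power of randomness. arXiv:2407.13634.

Budish, E. (2011). The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes. \emph{Journal of Political Economy} 119.

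C\'ordoba, J. M. and P. J. Hammond (1998). Asymptotically strategy-proof Walrasian exchange. \emph{Mathematical Social Sciences} 36.

Deligkas, A., J. Fearnley, A. Hollender, and T. Melissourgos (2022). Pure-Circuit: Tight inapproximability for PPAD. arXiv:2209.15149.

Dwork, C. and J. Lei (2009). Differential privacy and robust statistics. \emph{Proceedings of STOC}.

Echenique, F., A. Erlanson, and A. Vakarova (2026). Fairness and incentives in combinatorial assignment. arXiv:2611.31557.

Hashimoto, T. (2018). The generalized random priority mechanism with budgets. \emph{Journal of Economic Theory} 177.

Hatfield, J. W. (2009). Strategy-proof, efficient, and nonbossy quota allocations. \emph{Social Choice and Welfare} 33.

Kojima, F. and M. Manea (2010). Incentives in the probabilistic serial mechanism. \emph{Journal of Economic Theory} 145.

Miller, G. L., R. Peng, and S. C. Xu (2013). Parallel graph decompositions using random shifts. arXiv:1307.3692.

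Nguyen, T. (2026). What makes a market large? arXiv:2612.06241.

Nguyen, T., A. Teytelboym, and S. Vardi (2023). Dynamic combinatorial assignment. arXiv:2303.13967.

Nguyen, T., A. Teytelboym, and S. Vardi (2025). Efficiency, envy, and incentives in combinatorial assignment. arXiv preprint; extended abstract in \emph{Proceedings of EC}.

Othman, A., C. Papadimitriou, and A. Rubinstein (2016). The complexity of fairness through equilibrium. \emph{ACM Transactions on Economics and Computation} 4.

P\'apai, S. (2001). Strategyproof and nonbossy multiple assignments. \emph{Journal of Public Economic Theory} 3.

Shende, P. and M. Purohit (2023). Strategy-proof and envy-free mechanisms for house allocation. \emph{Journal of Economic Theory}; arXiv:2010.16384.

Tr\"obst, T. and V. V. Vazirani (2024). Cardinal-utility matching markets: The quest for envy-freeness, Pareto-optimality, and efficient computability. \emph{Proceedings of EC}.
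}

\end{document}
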